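\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Elementary proofs of the Wasserstein rate in the Circular Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of both main results of Jalowy on the Wasserstein distance to the circular law. For Ginibre matrices, a partial fraction expansion and the Cauchy--Schwarz inequality bound the expected $1$-Wasserstein distance by $(\sqrt{2\pi}+o(1))n^{-1/2}$. No smoothing, two-point function or partition function is needed. For independent entries with bounded moments, the rate $n^{-1/2+\epsilon}$ follows by exposing the rows one at a time. Neither a local law nor an estimate of the least singular value of the shifted matrix is used.
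\end{abstract}

\maketitle

\section{Introduction}

\noindent How far must the mass of $n$ points in a square be moved in order to spread it uniformly? For independent uniform points, Ajtai, Koml\'os and Tusn\'ady \cite{AKT} found the average distance to be of order $\sqrt{\log n/n}$, whereas a regular grid achieves $n^{-1/2}$. The eigenvalues of a non-Hermitian random matrix repel each other, and by the \emph{Circular Law} they fill a disk uniformly in the limit, see \cite{TV,BC}. Jalowy \cite{J} proved that Gaussian matrices match the grid up to a constant and that general matrices lose at most a factor $n^\epsilon$. In this note we prove both results by elementary means.

Let $X$ be a random $n\times n$ matrix, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A=X/\sqrt n$, and set $\mu_n=\frac1n\sum_j\delta_{\lambda_j}$. We consider two models.
\begin{enumerate}[(i)]
\item $X$ is a \emph{Ginibre matrix} if its entries are independent standard complex Gaussians.
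\item $X$ has \emph{independent entries with bounded moments} if its entries are independent, real or complex, with $\IE X_{ij}=0$, $\IE|X_{ij}|^2=1$ and $\sup_{n,i,j}\IE|X_{ij}|^k<\infty$ for every $k$.
\end{enumerate}
Write $\mu_\infty$ for the uniform distribution on the unit disk $B_1(0)$. The cost $W_p^p(\mu,\nu)$ is the infimum of $\int|x-y|^p\,d\gamma(x,y)$ over all couplings $\gamma$ of $\mu$ and $\nu$. By Kantorovich--Rubinstein duality,
\begin{equation}\label{eq:dual}
W_1(\mu,\nu)=\sup\Big\{\int f\,d(\mu-\nu):\ f\colon\IC\to\mathbb R\text{ is $1$-Lipschitz},\ f(0)=0\Big\}.
\end{equation}

We start with the general model.

\begin{thm}\label{thm:gen}
Let $X$ have independent entries with bounded moments. For all $p\ge1$ and $\epsilon,Q>0$, and all sufficiently large $n$,
\[\IP\big(W_p^p(\mu_n,\mu_\infty)\le n^{-1/2+\epsilon}\big)\ge1-n^{-Q}.\]
\end{thm}

This contains \cite[Theorem 1]{J}, which omits $1<p<2$ and asks for independent real and imaginary parts. The proof given there imports the concentration of $\log|\det(A-z)|$ from the local law of Alt, Erd\H{o}s and Kr\"uger \cite{AEK}, and for $p\ge2$ it uses the Kolmogorov rate of \cite{GJ}. These inputs rest on Hermitization, the stability of a Dyson equation and a bound on the least singular value of $A-z$. We replace all of this by two lemmas of linear algebra and a textbook moment bound for quadratic forms.

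Studying a determinant through the distance of each row to the span of the previous ones is a classical device \cite{TV}, and gradual exposure of the matrix is also central to \cite{SSS}. The orthogonal expansion behind the second moment of the determinant was used outside the disk in \cite{BCG}. The closest relative of our argument is the recent work of Han and Song \cite{HS}, who obtain limiting spectra of inhomogeneous matrices by showing that this second moment captures the typical log-determinant. We claim no priority for that principle. Here it is needed with an error $n^\epsilon$, with probability $1-n^{-Q}$, and for entries that may be discrete.

In the Gaussian case the factor $n^\epsilon$ can be removed.

\begin{thm}\label{thm:gin}
For Ginibre matrices and every $n\ge1$,
\[\IE W_1(\mu_n,\mu_\infty)\le\sqrt{\frac{2\pi}{n}}+\frac{\pi^{3/2}}{n^{3/4}}+\frac1n .\]
In particular, $\IE W_1(\mu_n,\mu_\infty)\le4/\sqrt n$ for all $n\ge256$.
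\end{thm}

The bound $4/\sqrt n$ for sufficiently large $n$ is \cite[Theorem 3]{J}, and its order is optimal \cite[Lemma 5]{J}. Other proofs of the order $n^{-1/2}$ are known. As noted in \cite{BDG}, one may combine the Coulomb gas argument of Chafa\"{\i}, Hardy and Ma\"{\i}da \cite{CHM} with an expansion of the partition function. Prod'homme \cite{Prod} uses a multiscale decomposition, and Garc\'{\i}a-Arias \cite{GA} uses heat smoothing and variances of linear statistics. The last two works treat the stronger distance $W_2$, which we do not consider.

All of these arguments, like that of \cite{J}, regularize $\mu_n$ and then estimate an energy or a family of variances. We instead bound the first absolute moment of the centred Cauchy transform at each point, without regularization. The only correlation function that enters is the density of one eigenvalue. Our tool is Lagrange interpolation, which Lev and Ortega-Cerd\`a \cite{LO} used to bound Wasserstein distances for Fekete points. The observation that a weighted Lagrange polynomial is a ratio of two Gibbs weights is taken from the theory of $\beta$-ensembles, see \cite{CMMO,Ameur}.

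We write $\lesssim$ for an inequality up to a constant that depends only on fixed exponents and on the moment bounds. An event holds \emph{with overwhelming probability} (w.o.p.) if for every $Q$ its probability is at least $1-n^{-Q}$ for large $n$, uniformly in any parameters. Integrals $dz$ refer to planar Lebesgue measure. Sections \ref{sec:gen} and \ref{sec:gin} prove the two theorems and can be read independently.

\section{The proof of Theorem \ref{thm:gen}}\label{sec:gen}

The logarithmic potential of $\mu_\infty$ is the $1$-Lipschitz function $U_\infty$ equal to $\frac12(1-|z|^2)$ in the unit disk and to $-\log|z|$ outside. Thus
\begin{equation}\label{eq:h}
h(z)=\frac1n\log|\det(A-z)|+U_\infty(z)\qquad\text{satisfies}\qquad\Delta h=2\pi(\mu_n-\mu_\infty)
\end{equation}
in the sense of distributions, and our aim is to show that $h$ is small in $L^1$. Throughout this section $0<\epsilon<1/4$ is fixed, $n$ is large, and
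\[m=\lceil n^\epsilon\rceil,\qquad r=n^{-1/2}.\]
An upper bound on $h$ will come from Markov's inequality. For the lower bound we expose the rows of $A$ in a suitable order. Lemma \ref{lem:step} controls the first $n-m$ rows and Lemma \ref{lem:last} the last $m$.

We need two standard moment bounds. Let $x$ be a row of $X$, let $a$ be a fixed row vector and $H$ a fixed positive semidefinite matrix. Then $Z=(x+a)H(x+a)^*$ satisfies
\begin{equation}\label{eq:quad}
\IE Z=\tr H+aHa^*,\qquad \IE|Z-\IE Z|^k\lesssim(\|H\|\,\IE Z)^{k/2}\quad(k\ge2).
\end{equation}
Indeed, $\IE|xHx^*-\tr H|^k\lesssim(\tr H^2)^{k/2}$ by \cite[Lemma B.26]{BS}. The rank one case of that bound gives $\IE|xHa^*|^k\lesssim\|Ha^*\|^k$, and $\tr H^2+\|Ha^*\|^2\le\|H\|\,\IE Z$.

Secondly, $\IE\tr(AA^*)^k\lesssim n$ for every integer $k\ge1$. In the expansion of the trace, a closed walk contributes only if it uses each of its entries at least twice, and then it has at most $k+1$ distinct indices. Markov's inequality gives
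\begin{equation}\label{eq:norm}
\|A\|\le n^\epsilon\quad\text{w.o.p.}
\end{equation}

Denote the rows of $X$, $A$ and $A-z$ by $X_i$, $A_i$ and $Y_i(z)=A_i-ze_i$. Fix a point $z_0\in\IC$. For $I\subseteq\{1,\dots,n\}$, let $\cF_I$ be generated by the rows with index in $I$, and put
\[\omega_I(z)=\bigwedge_{i\in I}Y_i(z),\qquad M_I=\IE\big(|\det(A-z_0)|^2\,\big|\,\cF_I\big).\]
The squared norm of a wedge product of vectors is their Gram determinant. If $\eta$ is such a product and $E$ is the span of its factors, then the base times height formula and \eqref{eq:quad} give
\begin{equation}\label{eq:height}
\|\eta\wedge y\|=\|\eta\|\dist(y,E),\qquad \IE\|\eta\wedge A_j\|^2=\frac{\operatorname{codim}E}{n}\,\|\eta\|^2 .
\end{equation}

\begin{lem}[A row of small influence]\label{lem:step}
If $|I|<n$, there is an $\cF_I$-measurable index $i\notin I$ such that, for all $k\ge2$,
\[\IE\big(|M_{I\cup\{i\}}-M_I|^k\,\big|\,\cF_I\big)\lesssim(n-|I|)^{-k/2}M_I^k .\]
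\end{lem}

\begin{proof}
Condition on $\cF_I$. By multilinearity in the remaining rows,
\[\det(A-z_0)=\sum_{S\subseteq I^c}\pm\,\eta_S\wedge\bigwedge_{j\in S}A_j,\qquad\text{where}\quad \eta_S=\omega_I(z_0)\wedge\bigwedge_{j\in I^c\setminus S}z_0e_j .\]
The terms are orthogonal in $L^2$, because the rows are independent and centred. Integrating out one row at a time with \eqref{eq:height}, we find
\begin{equation}\label{eq:M}
M_I=\sum_{S\subseteq I^c}w_S,\qquad w_S=\frac{|S|!}{n^{|S|}}\,\|\eta_S\|^2 .
\end{equation}
Now take any $i\notin I$ and repeat this computation with the row $Y_i(z_0)$ held fixed. With $E_S$ the span of the factors of $\eta_S$, it gives
\[M_{I\cup\{i\}}=\sum_{S\ni i}\frac{(|S|-1)!}{n^{|S|-1}}\,\|\eta_S\wedge Y_i(z_0)\|^2=\sum_{S\ni i}\frac{w_S}{|S|}\dist\big(X_i-\sqrt n\,z_0e_i,\,E_S\big)^2 .\]
This is a form $Z$ as in \eqref{eq:quad}, with mean $M_I$ and with $\|H\|\le b_i:=\sum_{S\ni i}w_S/|S|$. Since
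\[\sum_{i\notin I}b_i=\sum_{S\ne\emptyset}w_S\le M_I,\]
the first index that minimizes $b_i$ satisfies $b_i\le M_I/(n-|I|)$. The claim follows from \eqref{eq:quad}.
\end{proof}

For $I=\emptyset$, formula \eqref{eq:M} reads $\IE|\det(A-z)|^2=\frac{n!}{n^n}\sum_{k=0}^n\frac{(n|z|^2)^k}{k!}$. It implies
\begin{equation}\label{eq:second}
\frac1{3n}\le\IE e^{2nh(z)}\le3n\qquad\text{for all }z\in\IC .
\end{equation}
For $|z|\ge1$ the last term of the sum is the largest, so the expectation lies in $[1,n+1]$. For $|z|\le1$ it is the product of $n!\,e^n/n^n\in[1,e\sqrt n]$ and the probability that a Poisson variable of mean $n|z|^2$ is at most $n$. That probability is at least $1/(n+1)$ by Markov's inequality.

Lemma \ref{lem:step} says little when few rows remain, and for discrete entries the determinant may vanish at $z_0$. However, we only need it to be large \emph{somewhere near} $z_0$. So we follow the quantity
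\[N_I=\max_{|z-z_0|=1/n}\|\omega_I(z)\|,\]
which is at least $\|\omega_I(z_0)\|$ by the mean value property. A sharp drop of $N_I$ produces many approximate eigenvectors, and each of them imposes a new linear constraint on the added row.

\begin{lem}[The last rows]\label{lem:last}
Let $|z_0|\le\sqrt n$ and $i\notin I$. Then, for all $k\ge2$,
\[\IP\big(N_{I\cup\{i\}}<n^{-5m}N_I\text{ and }\|A\|\le\sqrt n\ \big|\ \cF_I\big)\lesssim m^{-k/2}.\]
\end{lem}

\begin{proof}
Condition on $\cF_I$ and assume $N_I>0$. The map $\theta\mapsto\omega_I(z_0+e^{\mathrm i\theta}/n)$ is a polynomial in $e^{\mathrm i\theta}$ of degree at most $n$. Its coefficients have norm at most $N_I$, so it is $n^2N_I$-Lipschitz. Starting at a maximum and taking angular steps $2n^{-3}$, we obtain points $z_1,\dots,z_m$ on the circle with
\[\|\omega_I(z_l)\|\ge N_I/2,\qquad|z_l-z_j|\ge n^{-4}\quad(l\ne j).\]
Let $J=I\cup\{i\}$. Since $|J|>|I|$, there are unit column vectors $v_l$ supported on $J$ with $Y_j(z_l)v_l=0$ for all $j\in I$. The $z_l$ and $v_l$ are chosen using only the rows in $I$, so they are now fixed. If $D$ is the principal submatrix of $A$ indexed by $J$, then
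\[(D-z_l)v_l=\beta_le_i,\qquad\text{where}\quad\beta_l=Y_i(z_l)v_l .\]
Moreover, $|\beta_l|$ is at most the distance from $Y_i(z_l)$ to the span of the $Y_j(z_l)$, $j\in I$. By \eqref{eq:height}, this distance is at most $2N_J/N_I$.

Suppose that the event in the lemma occurs. Then $|\beta_l|\le2n^{-5m}$ and $\|D-z_l\|\le n/2$ for all $l$. We repeat the usual proof that eigenvectors with distinct eigenvalues are linearly independent. Let $\sigma_s$ be the minimum of $\|\sum_lc_lv_l\|$ over all $c\in\IC^m$ with $\|c\|_\infty=1$ that vanish outside some set of $s$ indices. Thus $\sigma_1=1$. Given such a $c$ for $s+1\le m$ indices, pick one index at which $|c_l|=1$, and let $j$ be another of the $s+1$ indices. Then
\[(D-z_j)\sum_lc_lv_l=\sum_{l\ne j}c_l(z_l-z_j)v_l+\Big(\sum_lc_l\beta_l\Big)e_i,\]
and therefore $\frac n2\sigma_{s+1}\ge n^{-4}\sigma_s-2mn^{-5m}$. By induction, $\sigma_s\ge n^{-5(s-1)}$ for all $s\le m$.

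Hence $V=(v_1,\dots,v_m)$ has rank $m$, and its singular values are at least $n^{5-5m}/\sqrt m$. The system $yV=\sqrt n\,(\beta_1,\dots,\beta_m)$ thus has a solution with $\|y\|\le2m\sqrt n\,n^{-5}\le1$. The vector $X_i-y$ lies in
\[L=\big\{x:\ (x-\sqrt n\,z_le_i)v_l=0\text{ for }l=1,\dots,m\big\}.\]
We conclude that the event is either empty, or $L$ is a fixed affine subspace of codimension $m$ and the event implies $\dist(X_i,L)\le1$. In the second case, $Z=\dist(X_i,L)^2$ is a form as in \eqref{eq:quad} with $H$ a projection of rank $m$. So $\IE Z\ge m$ and
\[\IP(Z\le1)\le\IP\big(|Z-\IE Z|\ge\tfrac12\IE Z\big)\lesssim m^{-k/2}.\qedhere\]
\end{proof}

Subharmonicity turns a lower bound at one point into a bound on a whole disk.

\begin{prop}[Concentration of the logarithmic potential]\label{prop:L1}
Uniformly in $|z_0|\le\sqrt n$, we have w.o.p.
\[\int_{B_r(z_0)}|h(z)|\,dz\lesssim n^{-2+3\epsilon}.\]
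\end{prop}

\begin{proof}
Start from $I_0=\emptyset$ and obtain $I_{t+1}$ from $I_t$ by adding the index given by Lemma \ref{lem:step}. Each choice depends only on rows already exposed. Hence, on $\{I_t=I\}$, conditioning on the past is the same as conditioning on $\cF_I$, and both lemmas apply at every step.

Write $M_{I_{t+1}}=(1+\xi_t)M_{I_t}$, with $\xi_t=0$ if $M_{I_t}=0$. Given the past, $\xi_t$ has mean zero and $k$-th absolute moment $\lesssim(n-t)^{-k/2}$. So w.o.p.\ $\xi_t\ge-\frac12$ for all $t<n-m$. The expression $1-\xi+2\xi^2$ is always positive, and it is at least $1/(1+\xi)$ for $\xi\ge-\frac12$. Therefore w.o.p.
\[\frac{M_\emptyset}{M_{I_{n-m}}}\le\Pi:=\prod_{t<n-m}(1-\xi_t+2\xi_t^2),\qquad\text{where}\quad\IE\Pi\le\prod_{t<n}\Big(1+\frac C{n-t}\Big)\le(en)^C\]
for some constant $C$. By Markov's inequality, $\Pi\le e^m$ w.o.p. On the other hand, \eqref{eq:height} and $\IE\|Y_j(z_0)\|^2=1+|z_0|^2$ give $M_{I_{n-m}}\le(1+n)^m\|\omega_{I_{n-m}}(z_0)\|^2$. Together with the lower bound on $M_\emptyset$ in \eqref{eq:second}, this shows that w.o.p.
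\[N_{I_{n-m}}\ge\|\omega_{I_{n-m}}(z_0)\|\ge n^{-m}e^{-nU_\infty(z_0)} .\]
By Lemma \ref{lem:last} and \eqref{eq:norm}, w.o.p.\ each of the last $m$ steps loses at most a factor $n^{5m}$. Since $\|\omega_{I_n}(z)\|=|\det(A-z)|$, w.o.p.\ there is a point $z_*$ with $|z_*-z_0|=1/n$ and
\begin{equation}\label{eq:lower}
nh(z_*)\ge-(5m^2+m)\log n-1\ge-n^{3\epsilon}.
\end{equation}

Next, by \eqref{eq:second}, the average of $e^{2nh_+}$ over $B_{3r}(z_0)$ has expectation at most $1+3n$, so it is at most $e^{2m}$ w.o.p. By Jensen's inequality, the average of $h_+$ over this disk is then at most $m/n$.

Finally, $h(z)+\frac12|z-z_*|^2$ is subharmonic, so the average of $h$ over $B_{2r}(z_*)$ is at least $h(z_*)-r^2$. Using $|h|=2h_+-h$, the inclusions $B_r(z_0)\subseteq B_{2r}(z_*)\subseteq B_{3r}(z_0)$ and \eqref{eq:lower}, we get
\[\int_{B_r(z_0)}|h|\,dz\le2\int_{B_{3r}(z_0)}h_+\,dz-\int_{B_{2r}(z_*)}h\,dz\lesssim r^2\,\frac{m+n^{3\epsilon}+1}{n}\lesssim n^{-2+3\epsilon}.\qedhere\]
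\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $R=n^\epsilon$ and cover $B_{3R}(0)$ by $\mathcal O(nR^2)$ disks of radius $r$. By \eqref{eq:norm} and Proposition \ref{prop:L1}, w.o.p.\ all eigenvalues have modulus at most $R$ and $\int_{B_{3R}(0)}|h|\,dz\lesssim n^{-1+5\epsilon}$. We work on this event.

Take $f$ as in \eqref{eq:dual} and truncate it at the levels $\pm(2R-|z|)_+$. It remains $1$-Lipschitz, is unchanged for $|z|\le R$, and now vanishes for $|z|\ge2R$. Its mollification $f_r$ at scale $r$ is supported in $B_{3R}(0)$ and satisfies $|f-f_r|\le r$ and $|\Delta f_r|\lesssim1/r$. By \eqref{eq:h},
\[\int f\,d(\mu_n-\mu_\infty)\le2r+\frac1{2\pi}\int h\,\Delta f_r\,dz\lesssim n^{-1/2+5\epsilon}.\]
No mass is moved further than $2R$, so
\[W_p^p(\mu_n,\mu_\infty)\le(2R)^{p-1}W_1(\mu_n,\mu_\infty)\lesssim n^{-1/2+(p+4)\epsilon}.\]
As $\epsilon$ can be taken arbitrarily small, the theorem follows.
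\end{proof}

\section{Ginibre matrices}\label{sec:gin}

We use two classical formulas of Ginibre \cite{Gin}. The eigenvalues of $A$, labelled at random, have joint density $\Psi^2$ and one-point marginal $\varrho$, where
\[\Psi(\lambda_1,\dots,\lambda_n)=c_n\prod_{j<k}|\lambda_j-\lambda_k|\prod_je^{-n|\lambda_j|^2/2},\qquad\varrho(z)=\frac{e^{-n|z|^2}}\pi\sum_{k=0}^{n-1}\frac{(n|z|^2)^k}{k!}\le\frac1\pi .\]
The value of $c_n$ plays no role. Outside the disk, $n^k/k!\le n^n/n!$ and a geometric sum give
\begin{equation}\label{eq:tail}
\varrho(z)\le\frac{\tau(z)^2}{|z|^2-1}\quad(|z|>1),\qquad\text{where}\quad\tau(z)=\sqrt{\frac{n^n}{\pi\,n!}}\;|z|^ne^{-n|z|^2/2}.
\end{equation}
The Gamma integral gives $\int\tau^2dz=1/n$ and $\int(|z|^2-1)^2\tau^2dz=(n+2)/n^3$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:tau}
\int\tau\,dz\le\Big(\frac4n\int\frac{dz}{1+n(|z|^2-1)^2}\Big)^{1/2}\le2\pi n^{-3/4}.
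\end{equation}

\subsubsection*{Idea of the proof}
The Cauchy transforms of $\mu_n$ and $\mu_\infty$ are
\[G_n(z)=\frac1n\sum_{j=1}^n\frac1{z-\lambda_j},\qquad G_\infty(z)=\begin{cases}\bar z,&|z|\le1,\\1/z,&|z|>1.\end{cases}\]
The distance $W_1$ is controlled by an integral of $|G_n-G_\infty|$. This difference is small because of cancellation between distant eigenvalues. We will rewrite it as a sum in which, for $z$ in the bulk, only eigenvalues within about $n^{-1/2}$ of $z$ matter. After that, the triangle inequality is enough.

\begin{lem}\label{lem:key}
Let $z\in\IC$ and let $q$ be a polynomial of degree at most $n$ with $q(z)=1$. Then
\[\IE\Big|G_n(z)-\frac{q'(z)}n\Big|\le\int\frac{|q(w)|\,e^{n(|z|^2-|w|^2)/2}}{|z-w|}\sqrt{\varrho(z)\varrho(w)}\,dw .\]
\end{lem}

\begin{proof}
Almost surely, the zeros of $\chi(w)=\prod_j(w-\lambda_j)$ are simple and different from $z$. Differentiate the partial fraction expansion
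\[\frac{q(w)}{\chi(w)}=\mathrm{const}+\sum_{j=1}^n\frac{q(\lambda_j)}{\chi'(\lambda_j)(w-\lambda_j)}\]
at $w=z$ and multiply by $-\chi(z)/n$. The result is
\begin{equation}\label{eq:lagrange}
G_n(z)-\frac{q'(z)}n=\frac1n\sum_{j=1}^n\frac{q(\lambda_j)}{z-\lambda_j}\prod_{k\ne j}\frac{z-\lambda_k}{\lambda_j-\lambda_k}.
\end{equation}
The $n$ summands have the same law. In the first one, write $w=\lambda_1$ and $\lambda'=(\lambda_2,\dots,\lambda_n)$. The product has modulus $e^{n(|z|^2-|w|^2)/2}\,\Psi(z,\lambda')/\Psi(w,\lambda')$. Integrating against $\Psi(w,\lambda')^2$, we obtain
\[\IE\Big|G_n(z)-\frac{q'(z)}n\Big|\le\int\frac{|q(w)|\,e^{n(|z|^2-|w|^2)/2}}{|z-w|}\Big(\int\Psi(z,\lambda')\Psi(w,\lambda')\,d\lambda'\Big)dw .\]
By Cauchy--Schwarz, the inner integral is at most $\sqrt{\varrho(z)\varrho(w)}$.
\end{proof}

We apply the lemma to $q(w)=\big(1+G_\infty(z)(w-z)\big)^n$, for which $q'(z)/n=G_\infty(z)$. If $|z|<1$, then $1+t\le e^t$ gives
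\[|1+\bar z(w-z)|^2\le\exp\big(|w|^2-|z|^2-(1-|z|^2)|w-z|^2\big).\]
With $\varrho\le1/\pi$ it follows that
\begin{equation}\label{eq:in}
\IE|G_n(z)-G_\infty(z)|\le\frac1\pi\int\frac{e^{-n(1-|z|^2)|u|^2/2}}{|u|}\,du=\sqrt{\frac{2\pi}{n(1-|z|^2)}}\qquad(|z|<1).
\end{equation}
If $|z|>1$, then $q(w)=(w/z)^n$ and the numerator in the lemma equals $\tau(w)/\tau(z)$. So \eqref{eq:tail} and $\varrho(w)\le1/\pi$ give
\begin{equation}\label{eq:out}
\IE|G_n(z)-G_\infty(z)|\le\frac1{\sqrt{\pi(|z|^2-1)}}\int\frac{\tau(w)}{|z-w|}\,dw\qquad(|z|>1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gin}]
Take $f$ as in \eqref{eq:dual} and reflect it in the unit circle: set $g(z)=f(z)$ for $|z|\le1$ and $g(z)=f(1/\bar z)$ for $|z|>1$. Then $g$ is Lipschitz and tends to zero at infinity. It satisfies $|f-g|\le(|z|^2-1)_+$ and, almost everywhere, $|\bar\partial g|=\frac12|\nabla g|\le\frac12\min(1,|z|^{-2})$. Integrate the Cauchy--Pompeiu formula
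\[g(w)=-\frac1\pi\int\frac{\bar\partial g(z)}{z-w}\,dz\]
against $\mu_n-\mu_\infty$ and take the supremum over $f$. This yields
\begin{equation}\label{eq:three}
W_1(\mu_n,\mu_\infty)\le\frac1{2\pi}\int_{|z|<1}|G_n-G_\infty|\,dz+\frac1{2\pi}\int_{|z|>1}\frac{|G_n-G_\infty|}{|z|^2}\,dz+\int(|z|^2-1)_+\,d\mu_n .
\end{equation}
The first term has expectation at most $\sqrt{2\pi/n}$, by \eqref{eq:in} and $\int_{|z|<1}(1-|z|^2)^{-1/2}dz=2\pi$. The third has expectation at most $\int\tau^2dz=1/n$, by \eqref{eq:tail}.

For the second term, fix $w$ and substitute $z=1/\zeta$. The point $a=G_\infty(w)$ lies in the closed unit disk, and $|1-w\zeta|\ge|\zeta-a|$ for $|\zeta|<1$. Thus
\[\int_{|z|>1}\frac{dz}{|z|^2\sqrt{|z|^2-1}\,|z-w|}=\int_{|\zeta|<1}\frac{d\zeta}{\sqrt{1-|\zeta|^2}\,|1-w\zeta|}\le\int_{|\zeta|<1}\frac{d\zeta}{\sqrt{1-|\zeta|^2}\,|\zeta-a|}=\pi^2 .\]
To see the last equality, write $\zeta=a+te^{\mathrm i\theta}$ with $t\in\mathbb R$ and $0\le\theta<\pi$. Each chord $t_1<t<t_2$ contributes $\int_{t_1}^{t_2}((t-t_1)(t_2-t))^{-1/2}dt=\pi$. By \eqref{eq:out} and \eqref{eq:tau}, the second term of \eqref{eq:three} therefore has expectation at most
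\[\frac1{2\pi}\cdot\frac{\pi^2}{\sqrt\pi}\int\tau\,dw\le\pi^{3/2}n^{-3/4}.\]
Adding the three bounds proves the first claim. The second follows from $\sqrt{2\pi}+\pi^{3/2}/4+1/16<4$.
\end{proof}

\begin{rem}
For independent uniform points, $G_n(z)$ is an average of independent terms whose variance diverges logarithmically, which is the source of the factor $\sqrt{\log n}$. Identity \eqref{eq:lagrange} holds for those points too, but its Lagrange products are then not under control. Repulsion enters at the step where the Vandermonde factor in $\Psi$ cancels their denominators.
\end{rem}

\end{document}
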